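\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\oc}{{!}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\LZ}{\mathcal{L}_{\oc}[Z]}
\newcommand{\R}{\mathsf{R}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ax}[1]{\textbf{[#1]}}

\title{Reverse Derivatives in CoKleisli Categories via Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
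Cruttwell, Gallagher, Lemay, and Pronk showed that the coKleisli category of a monoidal reverse differential category is a Cartesian reverse differential category. Here we give a short direct proof, in which the reverse derivative is the transpose of a Jacobian and the axioms are checked as they are for smooth functions. It uses neither fibrations nor the theory of Cartesian differential categories. We also show that a compatibility between transposes and products, treated as automatic in the original argument, is necessary and sufficient for the theorem. It can fail, but it can always be arranged up to equivalence.
\end{abstract}

\section{Introduction}

Reverse differentiation, the operation behind gradient-based learning, has two categorical axiomatizations. Cartesian reverse differential categories (CRDCs) \cite{RDC} take smooth maps as primitive. Monoidal reverse differential categories (MRDCs) \cite{MRDC} start from linear maps, and obtain smooth maps as the coKleisli maps of a comonad $\oc$. The main theorem of \cite{MRDC}, at the end of its Section 4.3, connects the two: the coKleisli category of an MRDC with finite products is a CRDC. The purpose of this paper is to give a simpler proof of that theorem.

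To see what such a proof should look like, take the smooth map $f(x_1,x_2)=x_1e^{x_2}$. Its Jacobian and its reverse derivative are
\[
\J_xf=\begin{bmatrix}e^{x_2}& x_1e^{x_2}\end{bmatrix}
\qquad\qquad
\R[f](x,y)=(\J_xf)^{T}y=\begin{bmatrix}e^{x_2}y\\ x_1e^{x_2}y\end{bmatrix}.
\]
For smooth maps, the first five axioms of a CRDC are the usual rules for Jacobians, transposed. The last two involve three and four nested reverse derivatives, but they collapse after one observation. The Jacobian of $\R[f]$ with respect to $y$ is $(\J_xf)^T$, so a second reverse derivative gives back $\J_xf$.

At first sight this argument is unavailable in a coKleisli category, which need not have enough points at which to take Jacobians. The remedy is to fix an object $Z$ and carry a factor $\oc Z$ silently through every computation. A coKleisli map $x:Z\to A$ then becomes a vector of $A$, and its promotion $\ov x$ behaves like the Dirac distribution at $x$. When the axioms of an MRDC are evaluated at $\ov x$ and transposed, they turn into the rules for Jacobians. The classical argument then goes through.

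The following table compares the ingredients of the two proofs.
\begin{center}
\begin{tabular}{|l|l|}
\hline
Step in \cite{MRDC} & In this paper\\
\hline
An MRDC is a monoidal differential category & pointwise form, Lemma \ref{lem:d}\\
Its coKleisli category is Cartesian differential \cite{CDC} & not used\\
The context and linear fibrations are isomorphic & not used\\
These are dagger fibrations & not used\\
A contextual linear dagger yields a CRDC \cite[Theorem 42]{RDC} & not used\\
\hline
\end{tabular}
\end{center}
In place of the last four steps we have three rules for Jacobians (Lemma \ref{lem:J}) and a direct check of the axioms.

One point in the statement needs care. The proof in \cite{MRDC} uses that the transpose of a projection is the corresponding injection, $\pi_i^\ast=\iota_i$, and refers to \cite{Houston} for this. The equation holds in the usual relational models, but it does not follow from the definitions, and without some such condition the stated formula for $\R$ need not satisfy the axioms. We therefore determine exactly when it does.

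The contributions of this paper are:
\begin{itemize}
\item A direct proof of the theorem, including its formulas for the induced forward derivative and dagger, in every case in which it is true (Theorem \ref{thm:main}). These are the cases in which $\pi_i^\ast=\iota_i$ holds in the coKleisli category.
\item An MRDC in which this condition fails for every choice of products (Example \ref{ex:counter}).
\item A version with no condition: the coKleisli category of any MRDC with finite products is equivalent to a CRDC with the same forward derivative (Proposition \ref{prop:equiv}).
\end{itemize}

\paragraph{Related Work:} The definition of an MRDC and the formulas in Theorem \ref{thm:main} come from \cite{MRDC}, whose proof is the only earlier one we know. We follow its arXiv version. The forward theorem is due to Blute, Cockett, and Seely \cite[Proposition 3.2.1]{CDC}. The category in which we compute is Hyland and Schalk's comonoid indexing \cite[Section 4]{HS}. It is a single fibre of the context fibration of \cite{MRDC}, which Koleilat has extended to linear-non-linear adjunctions \cite{Koleilat}. The last identity of Lemma \ref{lem:J} is a pointwise form of the retraction identity in \cite[Section 2.7]{MRDC}.

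Reading promoted points as Dirac distributions, or as group-like elements with tangent vectors as primitive elements, is familiar from concrete models; see Blute, Ehrhard, and Tasson \cite{BET} and Clift and Murfet \cite{CM}. Lemay \cite{Lemay} treats Jacobians and their transposes abstractly, using internal homs of linear maps. Recovering the forward derivative from two reverse derivatives is the idea of \cite[Theorem 16]{RDC}, where it is credited to Christianson. What we add is that these ideas, applied in one fibre, are enough to prove the theorem.

\paragraph{Outline:} Section \ref{sec:defs} recalls the definitions. Section \ref{sec:jac} develops Jacobians, and Section \ref{sec:main} proves the theorem and discusses the condition on products. Section \ref{sec:future} lists two further questions.

\paragraph{Conventions:} Monoidal categories are treated as strict, with unit $k$ and symmetry $\sigma$, and their composition is written in diagrammatic order as $u;v$. In Cartesian categories, including coKleisli categories, we instead write $g\circ f$. For maps $x:Z\to A$ and $y:Z\to B$ we write $f(x)$ for $f\circ x$ and $(x,y)$ for the pairing.

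\section{Reverse Differential Categories}\label{sec:defs}

In this section we recall the two structures that the theorem relates.

\subsection{Cartesian reverse differential categories}

A \textbf{Cartesian left additive category} \cite{CDC} has finite products and commutative monoids as hom-sets, such that $f\mapsto f(x)$ and $x\mapsto\pi_i(x)$ preserve sums and zero. We call a map $x:Z\to A$ a \textbf{point} of $A$ in context $Z$. Two maps $A\to B$ are equal if they agree at all points, since $1_A$ is a point. So the axioms below can be stated pointwise.

\begin{definition}\label{def:crdc}
A \textbf{Cartesian reverse differential category} \cite[Definition 13]{RDC} is a Cartesian left additive category with a \textbf{reverse differential combinator}: an operation sending $f:A\to B$ to $\R[f]:A\times B\to A$, subject to the axioms below. For $F:X\times A\to B$ and $f:A\to B$, define $F^{\dagger[X]}:X\times B\to A$ and $\D_\R[f]:A\times A\to B$ by
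\[
F^{\dagger[X]}(x,b):=\pi_1\big(\R[F]((x,0),b)\big)
\qquad\qquad
\D_\R[f]:=\R[f]^{\dagger[A]}.
\]
The axioms, for all points in a common context, are:
\begin{enumerate}[{\bf [RD.1]}]
\item $\R[f+g]=\R[f]+\R[g]$ and $\R[0]=0$.
\item $\R[f](x,y+y')=\R[f](x,y)+\R[f](x,y')$ and $\R[f](x,0)=0$.
\item $\R[1](x,y)=y$, \ $\R[\pi_0](x,y)=(y,0)$, and $\R[\pi_1](x,y)=(0,y)$.
\item $\R[(f,g)](x,(y,z))=\R[f](x,y)+\R[g](x,z)$.
\item $\R[g\circ f](x,z)=\R[f]\big(x,\R[g](f(x),z)\big)$.
\item $\D_\R[\R[f]]((x,y'),(0,y))=\R[f](x,y)$.
\item $\D_\R[\D_\R[f]]((x,v),(w,z))=\D_\R[\D_\R[f]]((x,w),(v,z))$.
\end{enumerate}
\end{definition}

Unfolding $\D_\R$ gives the nested expressions of \cite{RDC,MRDC}; the form of \ax{RD.6} in \cite{MRDC} is the case $y'=0$. The operation $\D_\R$ is the \textbf{induced differential combinator}. The operation $\dagger[X]$, restricted to maps linear in their second argument, is the \textbf{induced contextual linear dagger}. We only need these two defining formulas.

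\subsection{Monoidal reverse differential categories}

A symmetric monoidal category is \textbf{additive} if its hom-sets are commutative monoids, and composition and $\otimes$ preserve sums and zero in each variable. Finite products in such a category are biproducts, with injections $\iota_i$. A \textbf{coalgebra modality} \cite{DC} is a comonad $(\oc,\delta,\varepsilon)$ with natural maps $\Delta:\oc A\to\oc A\otimes\oc A$ and $e:\oc A\to k$ that make each $\oc A$ a cocommutative comonoid and each $\delta$ a comonoid morphism.

A \textbf{symmetric self-duality} on an object $A$ consists of a cup $\cup_A:A\otimes A\to k$ and a cap $\cap_A:k\to A\otimes A$ with
\[
(1\otimes\cap);(\cup\otimes1)=1=(\cap\otimes1);(1\otimes\cup)
\qquad \sigma;\cup=\cup \qquad \cap;\sigma=\cap .
\]
As in \cite[Section 4.1]{MRDC}, a category is \textbf{self-dual compact closed} if one is chosen on each object, with the identity chosen on $k$, and with $\cup_{A\otimes B}=(1\otimes\sigma\otimes1);(\cup_A\otimes\cup_B)$. For $t:C\otimes A\to B$ put
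\[
t^\dagger:=(1_C\otimes\cap_A\otimes1_B);(t\otimes\sigma_{A,B});(\cup_B\otimes1_A)\;:\;C\otimes B\to A .
\]
When $C=k$ this is the ordinary \textbf{transpose} $t^\ast:B\to A$. Transposition preserves identities, sums, and zero, and satisfies \cite[Chapter 3]{HV}
\[
(u;v)^\ast=v^\ast;u^\ast\qquad\quad u^{\ast\ast}=u\qquad\quad (u\otimes v)^\ast=u^\ast\otimes v^\ast .
\]
For $p:k\to A$ and $\varphi:A\to k$ the definition reads $p^\ast=(p\otimes1);\cup_A$ and $\varphi^\ast=\cap_A;(\varphi\otimes1)$.

\begin{definition}
A \textbf{monoidal reverse differential category} \cite[Section 4.2]{MRDC} is an additive, self-dual compact closed category with a coalgebra modality and maps $\rr_A:\oc A\otimes\oc A\to A$ such that:
\begin{enumerate}
\item[\ax{r.N}] $(1\otimes(\oc u)^\ast);\rr_A=(\oc u\otimes1);\rr_B;u^\ast$ for all $u:A\to B$.
\item[\ax{r.1}] $(1\otimes e^\ast);\rr_A=0$.
\item[\ax{r.2}] $(1\otimes\Delta^\ast);\rr_A=\big(\Delta\otimes(1+\sigma_{\oc A,\oc A})\big);(1\otimes\cup_{\oc A}\otimes1);\rr_A$.
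\item[\ax{r.3}] $(1\otimes\varepsilon^\ast);\rr_A=e\otimes1$.
\item[\ax{r.4}] $(1\otimes\delta^\ast);\rr_A=(\Delta\otimes1);(1\otimes\delta\otimes1);(1\otimes\rr_{\oc A});\rr_A$.
\item[\ax{r.5}] $h;\sigma_{A,A}=h$, where $h:=(1\otimes\cap_{\oc A}\otimes1);(\rr_A\otimes\rr_A)$.
\end{enumerate}
Its \textbf{deriving transformation} is $\dd_A:=\rr_A^\dagger:\oc A\otimes A\to\oc A$.
\end{definition}

From now on $\X$ is an MRDC with finite products, and we drop the object subscripts on $\rr$ and $\dd$. We do not assume Seely isomorphisms.

\subsection{The coKleisli category}

A map $f:A\to B$ of the coKleisli category $\X_\oc$ is a map $\sem f:\oc A\to B$ of $\X$. This category is Cartesian left additive \cite[Proposition 1.3.3]{CDC}, with the sums and zero maps of $\X$ and with
\[
\sem1=\varepsilon\qquad
\sem{g\circ f}=\delta;\oc\sem f;\sem g\qquad
\sem{\pi_i}=\varepsilon;\pi_i\qquad
\sem{(f,g)}=\sem f;\iota_0+\sem g;\iota_1 .
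\]
Each map $t:\oc X\otimes A\to B$ of $\X$ gives a coKleisli map $\widehat t:X\times A\to B$, defined by
\[
\sem{\widehat t\,}:=\Delta;\big(\oc\pi_0\otimes(\varepsilon;\pi_1)\big);t=\chi;(1\otimes\varepsilon);t .
\]
Here $\chi:=\Delta;(\oc\pi_0\otimes\oc\pi_1)$ is the Seely map.

\section{Jacobians}\label{sec:jac}

In this section we define the Jacobian of a coKleisli map at a point and prove the three rules that we need.

\subsection{Points in a context}

Fix an object $Z$. Let $\LZ$ be the category with the objects of $\X$ in which a map $A\to B$ is a map $\oc Z\otimes A\to B$ of $\X$. Identities are $e\otimes1$, sums are those of $\X$, and the composite and tensor product of maps $s$ and $t$ are respectively
\[
(\Delta\otimes1);(1\otimes s);t
\qquad\text{and}\qquad
(\Delta\otimes1\otimes1);(1\otimes\sigma\otimes1);(s\otimes t).
\]
Since $\oc Z$ is a cocommutative comonoid, $\LZ$ is a symmetric monoidal category \cite[Proposition 4.1]{HS}. It is visibly additive, and $u\mapsto e\otimes u$ is a strict symmetric monoidal functor $\X\to\LZ$ that preserves sums and zero. We use the same name for a map of $\X$ and its image. Every equation built from composites, tensors, and sums passes to $\LZ$. In particular the axioms for $\rr$ hold there, and $\LZ$ is self-dual compact closed, with transposes extending those of $\X$.

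A point $x:Z\to A$ of $\X_\oc$ is the same thing as a map $k\to A$ of $\LZ$, which we also call $x$. Its \textbf{promotion} $\ov x$ is the point of $\oc A$ given by the map $\delta;\oc\sem x:\oc Z\to\oc A$ of $\X$. \emph{In computations with points, all composites, tensors, and transposes are taken in $\LZ$.} The functor $\oc$ is only ever applied to maps of $\X$.

For $t:\oc X\otimes A\to B$, a point $p$ of $\oc X$, and a point $x$ of $X$, write
\[
t|_p:=(p\otimes1_A);t\;:\;A\to B
\qquad\qquad
t_x:=t|_{\ov x}.
\]
The formula for $t^\dagger$ leaves the first input alone, so
\begin{equation}\label{eq:dagger}
t^\dagger|_p=(t|_p)^\ast,\qquad\text{and in particular}\qquad \dd|_p=(\rr|_p)^\ast .
\end{equation}

\begin{lemma}\label{lem:points}
For points $x$ and $a$, maps $u$ and $t$ of $\X$, and a coKleisli map $f$, all of suitable types,
\begin{gather*}
\ov x;\varepsilon=x\qquad
\ov x;\delta=\ov{\ov x}\qquad
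\ov x;\oc u=\ov{x;u}\qquad
\ov x;\Delta=\ov x\otimes\ov x\qquad
\ov x;e=1_k\\
f(x)=\ov x;\sem f\qquad\qquad
\widehat t\,(x,a)=a;t_x .
\end{gather*}
\end{lemma}
\begin{proof}
The first three equations follow from the comonad laws and functoriality of $\oc$. The next two say that $\delta;\oc\sem x$ is a comonoid morphism in $\X$, which holds because both factors are. The sixth is the definition of coKleisli composition. From these,
$\widehat t\,(x,a)=\ov{(x,a)};\Delta;(\oc\pi_0\otimes(\varepsilon;\pi_1));t=(\ov x\otimes a);t=a;t_x$.
\end{proof}

\subsection{The rules of differentiation}

The map $\dd_x:A\to\oc A$ should be thought of as the derivative of $x\mapsto\ov x$. Each identity in the next lemma is what one would get by differentiating.

\begin{lemma}\label{lem:d}
For points $x,v,w$ of $A$ and a map $u:A\to B$ of $\X$:
\begin{enumerate}[{\em (i)}]
\item $\dd_x;\oc u=u;\dd_{x;u}$.
\item $\dd_x;\Delta=\ov x\otimes\dd_x+\dd_x\otimes\ov x$.
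\item $\dd_x;\varepsilon=1$.
\item $\dd_x;\delta=\dd_x;\dd_{\ov x}$.
\item $((v;\dd_x)\otimes w);\dd=((w;\dd_x)\otimes v);\dd$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\ov x$ into the first input of \ax{r.N}, \ax{r.2}, \ax{r.3}, and \ax{r.4}. By Lemma \ref{lem:points} we obtain
\begin{align*}
(\oc u)^\ast;\rr_x&=\rr_{x;u};u^\ast &
\Delta^\ast;\rr_x&=\ov x^{\,\ast}\otimes\rr_x+\rr_x\otimes\ov x^{\,\ast}\\
\varepsilon^\ast;\rr_x&=1 &
\delta^\ast;\rr_x&=\rr_{\ov x};\rr_x .
\end{align*}
By \eqref{eq:dagger}, their transposes are (i)--(iv). For (v), let $p:=v;\dd_x$. Then $p=(\rr_x;v^\ast)^\ast=\cap_{\oc A};((\rr_x;v^\ast)\otimes1)$. So for the map $h$ of \ax{r.5},
\[
h_x;(v^\ast\otimes w^\ast)
=(\cap_{\oc A}\otimes1);\big((\rr_x;v^\ast)\otimes(\rr;w^\ast)\big)
=\rr|_p;w^\ast
=(w;\dd|_p)^\ast
=\big((p\otimes w);\dd\big)^\ast .
\]
The left side is symmetric in $v$ and $w$ by \ax{r.5}. Hence so is $(p\otimes w);\dd$.
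\end{proof}

\begin{definition}
The \textbf{Jacobian} of a coKleisli map $f:A\to B$ at a point $x$ of $A$ is the map $\J_xf:=\dd_x;\sem f:A\to B$ of $\LZ$.
\end{definition}

\begin{lemma}\label{lem:J}
Jacobians satisfy the following rules.
\begin{enumerate}[{\em (i)}]
\item Linear rule: $\J_x$ preserves sums and zero, and $\J_x(f,g)=\J_xf;\iota_0+\J_xg;\iota_1$. If $\sem f=\varepsilon;u$, then $\J_xf=u$.
\item Chain rule: $\J_x(g\circ f)=\J_xf;\J_{f(x)}g$.
\item Product rule: for a map $t:\oc X\otimes A\to B$ of $\X$,
\[
\J_{(x,a)}\widehat t=\pi_1;t_x+\big((\pi_0;\dd_x)\otimes a\big);t,
\qquad\text{and hence}\qquad
\iota_1;\J_{(x,a)}\widehat t=t_x .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from the definition and Lemma \ref{lem:d}(iii). For (ii), use parts (iv) and (i) of Lemma \ref{lem:d}, together with $\ov x;\sem f=f(x)$:
\[
\dd_x;\delta;\oc\sem f;\sem g
=\dd_x;\dd_{\ov x};\oc\sem f;\sem g
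=\dd_x;\sem f;\dd_{f(x)};\sem g .
\]
For (iii), let $z=(x,a)$. By part (ii) of Lemma \ref{lem:d}, and then parts (i) and (iii) with Lemma \ref{lem:points},
\[
\J_z\widehat t
=(\ov z\otimes\dd_z+\dd_z\otimes\ov z);\big(\oc\pi_0\otimes(\varepsilon;\pi_1)\big);t
=(\ov x\otimes\pi_1);t+\big((\pi_0;\dd_x)\otimes a\big);t .
\]
The first summand is $\pi_1;t_x$. Finally, $\iota_1;\pi_1=1$ and $\iota_1;\pi_0=0$ give the second identity.
\end{proof}

\section{From MRDCs to CRDCs}\label{sec:main}

In this section we prove the theorem, and then examine the condition on products that it involves.

\subsection{The main theorem}

\begin{definition}
The products of $\X$ are \textbf{orthogonal} if $\varepsilon;\pi_i^\ast=\varepsilon;\iota_i$ for $i=0,1$ and every binary product.
\end{definition}

This says that $\pi_i^\ast$ and $\iota_i$ become equal in $\X_\oc$. It holds in particular when $\pi_i^\ast=\iota_i$ in $\X$, which is the equation used in \cite{MRDC}.

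\begin{theorem}\label{thm:main}
Let $\X$ be an MRDC with finite products. For a coKleisli map $f:A\to B$, define $\R[f]:A\times B\to A$ and $\D[f]:A\times A\to B$ by
\[
\sem{\R[f]}:=\chi;(1\otimes\varepsilon);(1\otimes\sem f^\ast);\rr
\qquad\qquad
\sem{\D[f]}:=\chi;(1\otimes\varepsilon);\dd;\sem f .
\]
Then $\R$ makes $\X_\oc$ a CRDC if and only if the products of $\X$ are orthogonal. In that case the induced differential combinator is $\D$, and the induced dagger of $F:X\times A\to B$ is given by
\[
\sem{F^{\dagger[X]}}=\chi;(1\otimes\varepsilon);\big((\oc\iota_0\otimes\iota_1);\dd;\sem F\big)^\dagger .
\]
\end{theorem}

Here $\D$ is the combinator of \cite[Proposition 3.2.1]{CDC}, and the last formula is the contextual linear dagger of \cite[Section 4.3]{MRDC}.

\begin{proof}
By definition $\D[f]=\widehat s$ and $\R[f]=\widehat t$, where $s=\dd;\sem f$ and $t=(1\otimes\sem f^\ast);\rr$. We have $s_x=\J_xf$, and $t_x=\sem f^\ast;\rr_x=(\J_xf)^\ast$ by \eqref{eq:dagger}. So Lemma \ref{lem:points} and the product rule give
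\begin{align}
\D[f](x,v)&=v;\J_xf,\label{eq:D}\\
\R[f](x,y)&=y;(\J_xf)^\ast,\label{eq:R}\\
\iota_1;\J_{(x,y)}\R[f]&=(\J_xf)^\ast.\label{eq:JR}
\end{align}

By \eqref{eq:R} and the linear rule, $\R[\pi_i](x,y)=y;\pi_i^\ast$. If \ax{RD.3} holds, this equals $y;\iota_i$. Taking for $y$ the identity point, with $\sem y=\varepsilon$, shows that the products are orthogonal.

Conversely, suppose they are orthogonal. Since $\dd_0;\varepsilon=1$ by Lemma \ref{lem:d}(iii), we have $\pi_i^\ast=\iota_i$ in every $\LZ$, and therefore also $\iota_i^\ast=\pi_i$.

\medskip\noindent\emph{The first five axioms.}
The right side of \eqref{eq:R} is additive in $f$ and in $y$, which gives \ax{RD.1} and \ax{RD.2}. Transposing the linear rule and the chain rule gives
\begin{gather*}
(\J_x1)^\ast=1\qquad\quad
(\J_x\pi_i)^\ast=\iota_i\qquad\quad
(\J_x(f,g))^\ast=\pi_0;(\J_xf)^\ast+\pi_1;(\J_xg)^\ast\\
(\J_x(g\circ f))^\ast=(\J_{f(x)}g)^\ast;(\J_xf)^\ast .
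\end{gather*}
By \eqref{eq:R}, precomposing these with a point yields \ax{RD.3}, \ax{RD.4}, and \ax{RD.5}.

\medskip\noindent\emph{The induced structure.}
For any $F:X\times A\to B$, equation \eqref{eq:R} and $\pi_1=\iota_1^\ast$ give
\begin{equation}\label{eq:F}
F^{\dagger[X]}(x,b)=b;(\J_{(x,0)}F)^\ast;\pi_1=b;(\iota_1;\J_{(x,0)}F)^\ast .
\end{equation}
Let $q=(\oc\iota_0\otimes\iota_1);\dd;\sem F$. Then $q_x=\iota_1;\J_{(x,0)}F$, because $\ov x;\oc\iota_0=\ov{(x,0)}$. By \eqref{eq:dagger} and Lemma \ref{lem:points}, equation \eqref{eq:F} says that $F^{\dagger[X]}=\widehat{q^\dagger}$, which is the stated formula. Taking $F=\R[f]$ in \eqref{eq:F} and using \eqref{eq:JR},
\[
\D_\R[f](x,v)=v;(\J_xf)^{\ast\ast}=\D[f](x,v).
\]
So $\D_\R=\D$.

\medskip\noindent\emph{The last two axioms.}
We may now replace $\D_\R$ by $\D$. Equations \eqref{eq:D}, \eqref{eq:JR}, and \eqref{eq:R} give \ax{RD.6}:
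\[
\D[\R[f]]((x,y'),(0,y))=y;\iota_1;\J_{(x,y')}\R[f]=y;(\J_xf)^\ast=\R[f](x,y).
\]
Finally, \eqref{eq:D} and the product rule for $\D[f]=\widehat s$ give
\[
\D[\D[f]]((x,v),(w,z))=(w,z);\J_{(x,v)}\widehat s=z;\J_xf+\big((w;\dd_x)\otimes v\big);\dd;\sem f .
\]
This is symmetric in $v$ and $w$ by Lemma \ref{lem:d}(v), which is \ax{RD.7}.
\end{proof}

\subsection{The condition on products}

For relations, and for weighted relations, with their usual cups and with disjoint unions as products, the transpose is the usual matrix transpose and so $\pi_i^\ast=\iota_i$. In general, Houston's theorem \cite{Houston} says that finite products in a compact closed category are biproducts. It does not relate the cup chosen on $A\times B$ to those on $A$ and $B$, and the axioms of an MRDC do not do so either.

\begin{example}\label{ex:counter}
Let $\X$ have as objects the pairs $(S,\tau)$, where $S$ is a countable set and $\tau$ is an involution of $S$ with at most one fixed point. Its maps are all relations between the underlying sets. The tensor product is $(S\times S',\tau\times\tau')$, which again has at most one fixed point, and $k$ is a singleton $\{\bullet\}$. Let the cup relate each pair $(a,\tau a)$ to $\bullet$, and let the cap be the converse relation. This makes $\X$ self-dual compact closed.

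Every countable set admits such an involution, so $\X$ is monoidally equivalent to the category of countable sets and relations. It is therefore a monoidal differential category with finite products, where $\oc$ is given by finite multisets \cite[Section 2.5.1]{DC}. A monoidal differential category that is self-dual compact closed is an MRDC \cite[Section 4.2]{MRDC}, a fact we use only for this example.

Isomorphisms of relations are bijections. So any product $k\times k$ is a set $\{a_0,a_1\}$ with $\pi_i=\{(a_i,\bullet)\}$ and $\iota_i=\{(\bullet,a_i)\}$. Its involution must exchange $a_0$ and $a_1$, and so $\pi_0^\ast=\iota_1$. As $\varepsilon:\oc k\to k$ is not empty, $\varepsilon;\pi_0^\ast\neq\varepsilon;\iota_0$. Thus \ax{RD.3} fails, whichever products are chosen.
\end{example}

\subsection{CRDCs from arbitrary MRDCs}

The obstruction disappears if each object carries its own cup. Following \cite[Section 4.4]{MRDC}, let $\R[\X_\oc]$ be the category whose objects are objects of $\X$ equipped with any symmetric self-duality, and whose maps are all coKleisli maps between the underlying objects. Give the zero object the zero cup and cap, and give $A\times B$ the cup and cap
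\[
(\pi_0\otimes\pi_0);\cup_A+(\pi_1\otimes\pi_1);\cup_B
\qquad\qquad
\cap_A;(\iota_0\otimes\iota_0)+\cap_B;(\iota_1\otimes\iota_1).
\]
The biproduct identities show that this is a symmetric self-duality for which $\pi_i^\ast=\iota_i$. With these products, $\R[\X_\oc]$ is Cartesian left additive.

\begin{proposition}\label{prop:equiv}
Let $\X$ be any MRDC with finite products. Then $\R[\X_\oc]$ is a CRDC with
\[
\sem{\R[f]}:=\chi;(1\otimes\varepsilon);(\dd;\sem f)^\dagger ,
\]
where $\dagger$ uses the self-dualities carried by the domain and codomain of $f$. Its induced differential combinator is $\D$. The forgetful functor $\R[\X_\oc]\to\X_\oc$ is an equivalence that strictly preserves products, sums, and $\D$.
\end{proposition}
\begin{proof}
For $t=(\dd;\sem f)^\dagger$ we again have $\R[f]=\widehat t$ and $t_x=(\J_xf)^\ast$, by \eqref{eq:dagger}. So \eqref{eq:D}, \eqref{eq:R}, and \eqref{eq:JR} hold. The rest of the proof of Theorem \ref{thm:main} uses these three equations, $\pi_i^\ast=\iota_i$, and Lemmas \ref{lem:points}, \ref{lem:d}, and \ref{lem:J}, whose statements involve no cups. It only transposes maps between objects of the Cartesian category in question, using that transposition is an additive contravariant involution. It therefore applies unchanged. The forgetful functor is full and faithful and preserves the listed structure by construction. It is surjective on objects because every object of $\X$ has a symmetric self-duality.
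\end{proof}

\begin{remark}
In a monoidal differential category, Lemma \ref{lem:d} is obtained by evaluating the axioms of a deriving transformation \cite[Definition 7]{DCR} at $\ov x$. So the same proof shows that $\R[\X_\oc]$ is a CRDC for every monoidal differential category with finite products. For symmetric self-dualities, this is the construction of \cite[Section 4.4]{MRDC}.
\end{remark}

\section{Conclusions and Future Work}\label{sec:future}

Once a context is fixed, a coKleisli map has a Jacobian at each point and its reverse derivative is the transpose of that Jacobian. The passage from MRDCs to CRDCs then needs only the linear, chain, and product rules and the symmetry of second derivatives. We end with two questions.
\begin{itemize}
\item Proposition \ref{prop:equiv} replaces $\X_\oc$ by an equivalent category. When can the cups and products be chosen again on $\X$ itself so that the products become orthogonal?
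\item The proof of the chain rule \ax{RD.5} needs duals, but does not need them to be self-dualities. It would be interesting to know how much of the argument carries over to the cotangent bundles of reverse tangent categories \cite{RTC}.
\end{itemize}

\end{document}
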